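# Resonance of three-dimensional Poincaré duality algebras by one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suciu showed that the first resonance variety of a 3-dimensional Poincaré duality algebra is, apart from small cases, either the whole space or the zero set of Turaev's Pfaffian of the associated 3-form. We give a short proof that includes the construction of this Pfaffian. We write it down as a single wedge product and obtain its defining property from the Leibniz rule. The proof works over every field. Two supplements treat Suciu's other structural results, and prove his theorem over ℝ without the Bott–Milnor–Kervaire theorem.

## 1. The theorem and earlier proofs

Let $A$ be a $\mathrm{PD}_3$ algebra over a field $\Bbbk$. This means that $A$ is connected, graded-commutative and of finite type, with a linear map $\varepsilon\colon A^3\to\Bbbk$ for which the pairings $\varepsilon(uv)$ on $A^i\times A^{3-i}$ are nonsingular. Put $V=A^1$ and $n=\dim V$. We assume that $a^2=0$ for $a\in V$. This is automatic in the setting of [S], where $\operatorname{char}\Bbbk\ne2$.

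Multiplication by $a\in V$ makes $A$ a cochain complex. The *resonance varieties* are
$$\mathcal R^i_d(A)=\{a\in V:\dim H^i(A,a)\ge d\},\qquad \mathcal R_d=\mathcal R^1_d(A).$$

Let $\mu(a,b,c)=\varepsilon(abc)$, an alternating 3-form on $V$, and let $\gamma_a=\mu(a,\cdot,\cdot)$. For odd $n\ge3$, the form $\mu$ is *generic* (in the sense of Berceanu and Papadima) if some $\gamma_a$ has rank $n-1$.

Fix a basis $e_1,\dots,e_n$ of $V$, with coordinates $x_1,\dots,x_n$, and put $\mu_{ijk}=\mu(e_i,e_j,e_k)$. Let $\theta$ be the alternating matrix with entries $\theta_{jk}=\sum_i\mu_{ijk}x_i$, so that $\theta(a)$ is the matrix of $\gamma_a$. Let $\theta^{(i)}$ be $\theta$ with its $i$-th row and column deleted.

**Theorem 1.**

**(a)** *If $n=2g+1\ge3$, there is a unique polynomial $\operatorname{Pf}(\mu)\in\Bbbk[x_1,\dots,x_n]$ such that*
$$\operatorname{pf}\theta^{(i)}=(-1)^{i+1}x_i\operatorname{Pf}(\mu)\qquad(1\le i\le n).\tag{1}$$
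*It is zero or homogeneous of degree $g-1$.*

**(b)** *We have*
$$\mathcal R^1_1(A)=\begin{cases}\varnothing&\text{if } n=0,\\ \{0\}&\text{if } n=1,\text{ or if } n=3\text{ and }\mu\ne0,\\ \{\operatorname{Pf}(\mu)=0\}&\text{if } n>3\text{ is odd and }\mu\text{ is generic},\\ V&\text{otherwise.}\end{cases}$$

Part (b) is the main theorem of [S], Theorem 8.6 there. (For $n=3$, the condition $\mu\neq 0$ says that $\mu$ has rank 3.) Part (a) is due to Turaev [T, Ch. III, Lemmas 1.2 and 1.3.1]. It carries the difficulty, so we prove it too.

### Earlier proofs

Suciu expresses $\mathcal R_1$ through a determinantal ideal of the BGG complex. He computes that ideal by quoting Turaev's lemmas, and uses a further lemma to handle genericity.

The shortest earlier argument I know is that of Draisma and Shaw [DS1, §2 and Theorem 3.2], phrased in terms of singular lines. They construct divided powers in the exterior algebra, and prove that these are basis-independent and functorial. They then place $\gamma_a^{(g)}$ in the top exterior power of the annihilator of $a$, and identify that line with $\Bbbk a$. This gives $\gamma_a^{(g)}=f(a)\,a$ for $a\ne0$. Finally, the ratio $f$ must be recognized as a polynomial.

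Cardinali and Giuzzi [CG, §2.2] build on [DS1]. They show over the algebraic closure that $x_i$ divides $\operatorname{pf}\theta^{(i)}$, and obtain an equation by removing factors of $x_i$.

### What is new

These arguments start from the Pfaffians and extract a factor. We start from the factor:
$$\operatorname{Pf}(\mu)\cdot\mathrm{vol}=\frac1{g!}\,\mu\wedge(\iota_x\mu)^{g-1}.\tag{2}$$
One contraction gives all $n$ identities (1), with their signs. It also shows that the right side of (2) has integer coefficients, so the formula makes sense in every characteristic.

There is thus no proportionality to establish and no ratio to prove polynomial. The construction needs no change of basis, theory of divided powers, determinantal ideal or field extension.

The wedge product in (2) is classical for $n=7$, where it defines the $G_2$ metric. Salamon and Walpuski [SW, §2] use it for real cross products in any odd dimension. The contribution here is its use to prove Theorem 1 for every form over every field. The parity argument for even $n$ is the known one [DS1, Proposition 3.1], and the deletion of a row and column appears in [CG, §2.1].

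## 2. Proof of Theorem 1

We use two textbook facts: an alternating matrix has even rank, and $\det M=(\operatorname{pf}M)^2$ for an alternating $2g\times2g$ matrix $M=(m_{jk})$. Here $\operatorname{pf}$ is the integer polynomial defined in the exterior algebra by
$$\Big(\sum_{j<k}m_{jk}\xi_j\xi_k\Big)^g=g!\,\operatorname{pf}(M)\,\xi_1\cdots\xi_{2g}.$$

**Proof of (a).** Regard the $\mu_{ijk}$ with $i<j<k$ as indeterminates, and work in the exterior algebra on $\xi_1,\dots,\xi_n$ over $R=\mathbb Z[\mu_{ijk},x_i]$. Let $\iota$ be contraction with $x$, that is, the $R$-linear antiderivation with $\iota\xi_i=x_i$. Put
$$\mu=\sum_{i<j<k}\mu_{ijk}\xi_i\xi_j\xi_k,\qquad \gamma=\iota\mu=\sum_{j<k}\theta_{jk}\xi_j\xi_k .$$
The product $\mu\gamma^{g-1}$ has top degree $n$. Hence
$$\mu\gamma^{g-1}=F\,\xi_1\cdots\xi_n$$
for some $F\in R$ that is homogeneous of degree $g-1$ in $x$.

Apply $\iota$ to this equation. Since $\iota\gamma=\iota^2\mu=0$, the left side becomes $\gamma^g$. Comparing coefficients of $\xi_1\cdots\widehat{\xi_i}\cdots\xi_n$ gives
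$$g!\,\operatorname{pf}\theta^{(i)}=(-1)^{i+1}x_iF .$$
The polynomials $x_iF$ and $F$ have the same integer coefficients, so $g!$ divides $F$. Thus $\operatorname{Pf}(\mu)=F/g!$ satisfies (1) in $R$, and therefore also after specializing the $\mu_{ijk}$ to $\Bbbk$. Uniqueness is clear from (1). ∎

**Proof of (b).** Since $H^1(A,0)=V$, the origin lies in $\mathcal R_1$ exactly when $n\ge1$.

Let $a\ne0$. By duality, $ab=0$ if and only if $\gamma_a(b,\cdot)=0$. The coboundaries in degree 1 form the line $\Bbbk a$. Therefore
$$\dim H^1(A,a)=n-1-\operatorname{rank}\gamma_a.\tag{3}$$
This number is zero if $n=1$. It is positive if $n$ is even, since the rank is even. It is also positive, by definition, if $n\ge3$ is odd and $\mu$ is not generic.

Now let $n\ge3$ be odd, and choose $i$ with $a_i\ne0$. The vector $a$ lies in the radical of $\gamma_a$, and the $e_j$ with $j\ne i$ span a complement to $\Bbbk a$. So $\gamma_a$ has the same rank as $\theta^{(i)}(a)$. By (1),
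$$\det\theta^{(i)}(a)=a_i^2\operatorname{Pf}(\mu)(a)^2 .$$
By (3), then, $a\in\mathcal R_1$ if and only if $\operatorname{Pf}(\mu)(a)=0$. If $n=3$, then $\operatorname{Pf}(\mu)$ is the constant $\mu_{123}$. If $n>3$, then $\operatorname{Pf}(\mu)$ also vanishes at the origin. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Supplement: the other structural results

The statements below correspond to Theorems 5.3, 7.3, 7.5, 6.2 and 6.6 of [S], as they apply to resonance varieties. We do not need the Buchsbaum–Eisenbud theorem, the connected-sum formula or Sikora's theorem, all of which are used there. The proof of (i) is essentially Suciu's.

Let $C=\{a\in V:\gamma_a=0\}$, and let $r=\dim C$ be the corank of $\mu$. Let $\pi\colon V\to V/C$ be the projection, and let $B$ be the $\mathrm{PD}_3$ algebra of the induced 3-form on $V/C$. Let $\nu$ be the largest dimension of a subspace of $V$ on which all products vanish.

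**Proposition 2.**

(i) *$\mathcal R^i_d=\mathcal R^{m-i}_d$ for a Poincaré duality algebra of any dimension $m$.*

(ii) *If $0\le d<n$ and $d\equiv n \pmod 2$, then $\mathcal R_d=\mathcal R_{d+1}$.*

(iii) *If $n\ge3$, then $\mathcal R_{n-2}=\mathcal R_{n-1}=C$ and $\mathcal R_n=\{0\}$.*

(iv) *If $d<n$, then $\mathcal R_d=\pi^{-1}\big(\mathcal R^1_{d-r}(B)\big)$.*

(v) *If $\Bbbk$ is algebraically closed and $n\ge4$, then $\dim\mathcal R_{\nu-1}\ge\nu\ge2$.*

*Proof.* (i) Multiplication by $a$ on $A^i$ is, up to sign, the transpose of multiplication by $a$ on $A^{m-i-1}$. So $H^i(A,a)$ and $H^{m-i}(A,a)$ are dual.

(ii) Both sets contain $0$, and the number (3) has the parity of $n-1$.

(iii) Use (3) and the fact that an alternating form of rank at most 1 is zero.

(iv) Both sides contain $C$. For $a\notin C$, the forms $\gamma_a$ and $\gamma_{\pi a}$ have equal rank. So (3) gives $\dim H^1(A,a)=\dim H^1(B,\pi a)+r$.

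(v) By Theorem 1, $\mathcal R_1$ is either $V$ or the zero set of a form of positive degree. Hence $\mathcal R_1\ne\{0\}$, so $ab=0$ for some independent $a,b$, and $\nu\ge2$. A $\nu$-dimensional subspace with vanishing products lies in $\mathcal R_{\nu-1}$ by definition. ∎

Statement (iv) corrects the formula printed in the arXiv version of [S, Theorem 6.2]. For $\mu=\xi_1\xi_2\xi_3$ on $\Bbbk^4$, that formula makes $\mathcal R_1$ the union of a line and a hyperplane, whereas $\mathcal R_1=\Bbbk^4$ by Theorem 1.

## 4. Supplement: the real case

**Theorem 3** ([DS2, Theorem 2], [S, Theorem 6.7]). *Let $\Bbbk=\mathbb R$ and suppose that $\mathcal R_1=\{0\}$. Then $n=1$, or $n=3$ and $\mu\ne0$, or $n=7$ and $\mu$ is equivalent to the 3-form of the octonionic cross product.*

The cited proofs build a division algebra of dimension $n+1$ and invoke the theorem of Bott–Milnor and Kervaire, which rests on Bott periodicity. The following argument for the dimension uses only rational Chern classes. To my knowledge it is new.

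*Proof.* The hypothesis says that $\mu(a,b,\cdot)\ne0$ whenever $a,b$ are independent. On $\mathbb R^7$, the forms with this property make up a single $\mathrm{GL}_7(\mathbb R)$-orbit, that of the octonionic form. This is a classical fact of linear algebra [SW, Theorem 3.2]. By Theorem 1, it therefore suffices to assume $n=2g+1\ge5$ and prove that $g=3$.

*Step 1: the base space.* Choose an inner product on $V$, and let $G$ be the space of oriented planes $\Pi\subset V$. For an oriented orthonormal basis $a,b$ of $\Pi$, put $L=\mathbb C(a-ib)$. The map $\Pi\mapsto L$ identifies $G$ with a smooth quadric in $\mathbb{CP}^{2g}$, of odd complex dimension $2g-1$.

Let $\eta=c_1(L)$. By the Lefschetz hyperplane theorem and Poincaré duality, $\eta^j$ is a basis of $H^{2j}(G;\mathbb Q)$ for $0\le j\le2g-1$.

*Step 2: a splitting.* Put $K=\ker\mu(a,b,\cdot)$ and $W=K/\Pi$. These form real vector bundles on $G$, with $W$ of rank $2g-2$. The functional $\mu(a,b,\cdot)$ trivializes $V/K$.

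For $0\ne c\in\Pi$, the form $\gamma_c$ is symplectic on $V/\mathbb Rc$, and the orthogonal of the line $\Pi/\mathbb Rc$ is $K/\mathbb Rc$. So $\gamma_c$ induces a symplectic form on $W$. Define an endomorphism $T$ of $W$ by
$$\gamma_b(u,v)=\gamma_a(Tu,v).$$
It is self-adjoint for $\gamma_a$. It has no real eigenvalue $\lambda$, because $\gamma_{b-\lambda a}$ is nondegenerate. Hence $W_{\mathbb C}=U\oplus\overline U$, where $U$ is the sum of the generalized eigenspaces with $\operatorname{Im}\lambda>0$.

Rotating the basis $a,b$ changes $T$ by a real Möbius transformation of determinant 1, which preserves the upper half-plane. So $U$ depends only on the oriented plane. It varies continuously, since no eigenvalue meets the real axis. Thus $U$ is a complex vector bundle of rank $g-1$ on $G$.

Extend the forms complex-bilinearly. By self-adjointness, $U$ and $\overline U$ are $\gamma_a$-orthogonal, so $\gamma_a$ is nondegenerate on $U$. So is $\gamma_{a-ib}=\gamma_a((1-iT)\,\cdot\,,\cdot)$, because $-i$ is not an eigenvalue of $T|_U$. Therefore $\mu$ gives an isomorphism $U\otimes L\cong U^*$. A Hermitian metric gives $U^*\cong\overline U$. It follows that the trivial bundle $V_{\mathbb C}$ splits as
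$$V_{\mathbb C}\cong\mathbb C\oplus L\oplus\overline L\oplus U\oplus(U\otimes L).$$

*Step 3: Chern classes.* Write $c_j(U)=q_j\eta^j$, and put
$$f(t)=\sum_{j=0}^{g-1} q_jt^{g-1-j}\in\mathbb Q[t].$$
The corresponding polynomials for $L$, $\overline L$ and $U\otimes L$ are $t+1$, $t-1$ and $f(t+1)$.

The product of these four polynomials is monic of degree $2g$. By the Whitney formula and Step 1, its coefficient of $t^{2g-j}$ is zero for $1\le j\le2g-1$. The product also vanishes at $t=1$. Hence
$$(t^2-1)\,f(t)\,f(t+1)=t^{2g}-1 .$$
Every root $\zeta$ of $f$ is therefore simple and satisfies $|\zeta|=|\zeta-1|=1$, so $\zeta=e^{\pm\pi i/3}$. Since $f$ is real and nonconstant, $f=t^2-t+1$. Thus $g=3$. ∎
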